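\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Ku}{\mathrm{Ku}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}
\newenvironment{proo}{{\flushleft \bf Proof :}}{\hfill $\square$ \vspace{5mm}}

\begin{document}

\begin{center}
{\bf \Large On the homological projective dual of the Cayley plane}
\end{center}
\begin{center}
Claude\\
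Autonomous unpublished manuscript
\end{center}
\vspace{7mm}

\section{Introduction}

In the theory of homological projective duality (see \cite{Ku1},
\cite{Per}), a projective variety with a Lefschetz decomposition has a
dual, whose linear sections govern the derived categories of the linear
sections of the variety. This dual always exists as a category, but it
has a geometric description in only a few cases. Three of these are Severi
varieties (\cite{Zak}): the Veronese surface (\cite{Ku3}), the Segre variety
$\p^2\times\p^2$ (\cite{BBF}) and the Grassmannian $G(2,6)$ (\cite{Ku2}).
The fourth and last Severi variety is the Cayley plane $X\subset\p^{26}$.
It is homogeneous under $E_6$, and its classical projective dual is the
Cartan cubic $Y$.

The homological projective dual of $X$ is expected to be a noncommutative
resolution of $Y$. One motivation comes from Iliev and Manivel \cite{IM},
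who proved that a general cubic sevenfold is a linear section of $Y$.
The duality predicts that its three-dimensional Calabi--Yau category is
also a component of the derived category of the orthogonal linear section
of $X$.

Manivel \cite{Man} found a Lefschetz exceptional collection on $X$, and
Faenzi and Manivel \cite{FM} proved that it is full. Belmans, Kuznetsov and
Smirnov \cite{BKS} then treated the smooth hyperplane sections. Their
theorem amounts to saying that the dual category is supported on $Y$. On the
other side, categorical resolutions of singularities such as those of $Y$
have been constructed by means of blow-ups (see \cite{Abu}). To our knowledge,
the dual category itself has not been identified.

The main result of this note (Theorem \ref{dual}) establishes the expected
duality over the whole dual projective space, including the singular locus
of $Y$. The dual of $X$ is $Y$ with the sheaf of algebras
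$\sEnd(\cO_Y\oplus M)$, where $M$ is the image of the Hessian matrix of the
cubic. This is the same kind of answer as for Pfaffians (\cite{Ku2},
\cite{RS}). We do not construct a Fourier--Mukai kernel on a resolution of
$Y$. We take two natural objects of the dual category and compute the
morphisms between them; both the cubic and its Hessian come out of this
computation.

We deduce (Theorem \ref{sections}) that a smooth linear section of $Y$ and
the orthogonal section of $X$ have the same Kuznetsov component. This covers
the general cubic of each dimension up to seven (cf.\ Example \ref{ex1},
Example \ref{ex2}). Our argument uses the fact that the short block of the
Lefschetz collection has only two objects, and we make no claim about the
Freudenthal variety of type $E_7$.

\section{The noncommutative Cartan cubic}

We work over $\C$. Let $G$ be the simply connected group of type $E_6$, with
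fundamental weights numbered as in Bourbaki. Put $V=V_{\omega_6}$, so that
$V^*=V_{\omega_1}$. The Cayley plane $X$ is the closed orbit in $\p V$; it has
dimension $16$ and canonical bundle $\cO(-12)$. Put $\PP=\p V^*$, let $f$ be
the invariant cubic form on $V^*$, and let $Y\subset\PP$ be its zero locus.
The singular locus $Z$ of $Y$ has codimension $10$ in $\PP$, and the three
orbits in $\PP$ are $Z$, $Y-Z$ and $\PP-Y$.

The Hessian of $f$ at $y\in V^*$ is a symmetric map $h(y):V^*\to V$, linear
in $y$. Its rank is $10$, $18$ and $27$ on the three orbits. To see this,
write $f$ as the determinant of Hermitian $3\times3$ octonionic matrices and
take $y=\mathrm{diag}(1,0,0)$, $\mathrm{diag}(1,1,0)$ and
$\mathrm{diag}(1,1,1)$. We set
$$
M=\mathrm{Im}\big(h:V^*\otimes\cO_Y(-1)\to V\otimes\cO_Y\big),\qquad
\Lambda=\sEnd_Y(\cO_Y\oplus M).
$$
Bounded derived categories of coherent sheaves are denoted by $D(\cdot)$,
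and $D(Y,\Lambda)$ is that of coherent right $\Lambda$-modules. Direct
images, inverse images and tensor products of complexes are derived.

Let $S\subset V^*\otimes\cO_X$ be the rank $10$ bundle of linear forms
vanishing on the affine tangent spaces of $X$. It has a non-degenerate
quadratic form with values in $\cO(-1)$. Hence $S^*\simeq S(1)$ and
$\mathrm{Sym}^2S=S_2\oplus\cO(-1)$, where $S_2$ has rank $54$ and
$S_2^*\simeq S_2(2)$. Put $\cA=\langle S_2,S,\cO\rangle$ and
$\cB=\langle S,\cO\rangle$. We use two known results. By \cite{FM}, the $27$
bundles which appear in
\begin{equation}\label{coll}
D(X)=\langle\cA,\cA(1),\cA(2),\cB(3),\dots,\cB(11)\rangle
\end{equation}
form a full exceptional collection. By \cite{BKS}, the restrictions of the
last $24$ of them generate the derived category of the hyperplane section
$X\cap y^\perp$ whenever $y\notin Y$.

Let $i:H\to X\times\PP$ be the universal hyperplane section, a smooth
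divisor of bidegree $(1,1)$. Let $p:X\times\PP\to\PP$ be the projection and
$q=p\circ i$. Write $\cA_\PP$ for $\cA\boxtimes D(\PP)$, and similarly for the
other blocks. By \cite[Section 5]{Ku1}, $i^*$ is fully faithful on each block
but the first, and
\begin{equation}\label{sod}
D(H)=\langle\cC,\ i^*\cA(1)_\PP,\ i^*\cA(2)_\PP,\ i^*\cB(3)_\PP,\dots,
i^*\cB(11)_\PP\rangle,
\end{equation}
where $\cC=\{F\in D(H)\mid i_*F\in\cA_\PP\}$. The $\PP$-linear category $\cC$ is
by definition the {\em homological projective dual} of $X$. We denote by
$\gamma:D(H)\to\cC$ the left adjoint of the inclusion. For $E\in D(X)$ we
abbreviate $i^*(E\boxtimes\cO_\PP)$ to $i^*E$.

\begin{theo}\label{dual}
The pair $(Y,\Lambda)$ is homologically projectively dual to the Cayley
plane. More precisely:

(i) $M$ is a maximal Cohen--Macaulay sheaf of rank $18$ on $Y$, and every
coherent $\Lambda$-module has locally a finite projective resolution;

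(ii) there is a $\PP$-linear equivalence $\cC\simeq D(Y,\Lambda)$;

(iii) this equivalence sends $\gamma i^*(S_2(3))[-4]$ to the module
$\Lambda_0=\sHom_Y(\cO_Y\oplus M,\cO_Y)$.
\end{theo}

\begin{rem}
1). The sheaf $M$ is locally free on $Y-Z$. There, $\Lambda$ is Morita
equivalent to $\cO_Y$, and $\Lambda_0$ corresponds to $\cO_Y$. Together with
(i), this says that $(Y,\Lambda)$ is a noncommutative resolution of $Y$.

2). The sheaf $M$ is the first syzygy on $Y$ of the cokernel of $h$, which has
rank nine. Compare with the rank nine bundles on cubic sevenfolds in \cite{IM}.
\end{rem}

The proof requires some notation and two preliminary lemmas. By
(\ref{coll}), an object $\cE\in D(X\times\PP)$ has a functorial filtration with
factors $E\boxtimes c_E(\cE)$, where $E$ runs through the $27$ bundles and the
later bundles give the subobjects. The functors
$c_E:D(X\times\PP)\to D(\PP)$ are exact and $\PP$-linear. For $F\in\cC$ we put
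$$
a(F)=c_{S_2}(i_*F),\qquad b(F)=c_S(i_*F)[1],
$$
and we let $\cK=\{F\in\cC\mid a(F)=0\}$. For $F,F'\in D(H)$ we write
$[F,F']=q_*R\sHom(F,F')\in D(\PP)$. The derived dual on $\PP$ is denoted by
$(\cdot)^\vee$, and cohomology sheaves by $\cH^j$.

We have $\RHom(S,\cO)=V$, and we check below that $\RHom(S_2,S)=V$. Define
objects $R_1,R,R'$ of $\cA$ by the mutation triangles
\begin{gather*}
R_1\to S_2\to V^*\otimes S,\qquad R\to R_1\to\RHom(R_1,\cO)^*\otimes\cO,\\
R'[1]\to S\to V^*\otimes\cO.
\end{gather*}
On $S_2,S,\cO$, the functor $\RHom(R,\cdot)$ takes the values $\C,0,0$, and
$\RHom(R',\cdot)$ takes the values $0,\C[1],0$. So the objects
$Q_0=\gamma i^*R$ and $Q_1=\gamma i^*R'$ satisfy
\begin{equation}\label{corep}
[Q_0,F]\simeq a(F),\qquad [Q_1,F]\simeq b(F)\qquad (F\in\cC).
\end{equation}

The first lemma is a form of the relation between $S_2$ and $S_2(3)$
(cf.\ \cite{FM}, \cite{BKS}). We derive it from (\ref{coll}), since we need
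its precise terms.

\begin{lemm}\label{selfdual}
There is a $G$-equivariant isomorphism $R^*\simeq R(-1)[s]$ for some
integer $s$.
\end{lemm}
\begin{proo}
Let $E_\lambda$ be the irreducible homogeneous bundles on $X$, labelled so
that $\cO(1)=E_{\omega_1}$, $S^*=E_{\omega_6}$ and $S_2^*=E_{2\omega_6}$.
By Bott's theorem, the cohomology of $E_\lambda$ is $V_\lambda$ in degree
$0$ if $\lambda$ is dominant, and it vanishes if the coefficient of
$\omega_1$ in $\lambda$ is $-1$. The tensor product rules for $SO_{10}$ give
\begin{align*}
S^*\otimes S^*&=E_{2\omega_6}\oplus E_{\omega_5}\oplus E_{\omega_1},\\
S_2^*\otimes S^*&=E_{3\omega_6}\oplus E_{\omega_5+\omega_6}\oplus
E_{\omega_1+\omega_6},\\
S_2^*\otimes S_2^*&=E_{4\omega_6}\oplus E_{\omega_5+2\omega_6}\oplus
E_{2\omega_5}\oplus (S^*\otimes S^*)(1).
\end{align*}
Consider the multiplication maps
\begin{equation}\label{mult}
V\otimes V\to H^0(S^*\otimes S^*),\qquad
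H^0(S_2^*)\otimes V\to H^0(S_2^*\otimes S^*).
\end{equation}
Their images generate the bundles, and the summands of each bundle have
pairwise non-isomorphic irreducible spaces of sections. So both maps are
onto. They are bijective, because $27^2=351+351+27$ and
$351\cdot27=3003+5824+650$. It follows that
$\RHom(E,\cO)\otimes V\to\RHom(E,S^*)$ is an isomorphism for $E=S_2,S,\cO$,
hence for all $E\in\cA$. Taking $E=R$, we get $\RHom(R,S(1))=0$.

Twisting the last two decompositions by $\cO(-1)$, we find
$$
\RHom(S_2,S)=\RHom(S,S_2(1))=V,\qquad \RHom(S_2,S_2(1))=H^0(S^*\otimes S^*).
$$
The composition $V\otimes V\to\Hom(S_2,S_2(1))$ is the first map of
(\ref{mult}), followed by the map induced by a morphism of bundles
$S^*\otimes S^*\to\sHom(S_2,S_2(1))$. In a fibre, this morphism sends a
$10\times10$ matrix $t$ to the operator on traceless symmetric matrices
which takes $\sigma$ to the traceless part of $t\sigma+\sigma t^{T}$. It is
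non-zero on each of the three summands (scalar, skew and traceless
symmetric $t$), hence injective. So the composition is bijective, which
means that $\RHom(R_1,S_2(1))=0$. Since $S_2(1)=E_{2\omega_6-\omega_1}$ is
acyclic, we also have $\RHom(R,S_2(1))=0$.

Now $\cA=\langle S,\cO,R\rangle$, and the two vanishings allow us to move $R$
to the right in (\ref{coll}). We obtain two full exceptional collections
\begin{gather*}
S,\ \cO,\ S_2(1),\ R,\ S(1),\ \cO(1),\ \cA(2),\ \cB(3),\dots,\cB(11),\\
S,\ \cO,\ S_2(1),\ S(1),\ R,\ \cO(1),\ \cA(2),\ \cB(3),\dots,\cB(11).
\end{gather*}
Apply to the second one the anti-equivalence $E\mapsto E^*(1)$, which sends
$\cO(j)$, $S(j)$, $S_2(j)$ to $\cO(1-j)$, $S(2-j)$, $S_2(3-j)$. Then twist the
first $19$ terms by $\cO(12)$ and move them to the end, as Serre duality
permits. The result is the full exceptional collection
$$
S,\ S_2(1),\ \cO,\ R^*(1),\ S(1),\ S_2(2),\ \cO(1),\ \cB(2),\dots,\cB(11).
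$$
Here $R^*(1)$ has the same predecessors and the same successors as $R$ has in
the first collection. So these two exceptional objects generate the same
subcategory, and they agree up to a shift. The isomorphism is unique up to
a scalar and $G$ has no non-trivial character, so it is equivariant.
\end{proo}

The second lemma uses the periodicity of complexes on a divisor, in the same
way as Kuznetsov's computation of Serre functors in \cite{Ku4}.

\begin{lemm}\label{period}
Let $F\in\cC$.

(i) We have $[F,i^*\cE]=0$ if $\cE\in\cA(-j)_\PP$ with $j=0,1$, or if
$\cE\in\cB(-j)_\PP$ with $0\le j\le10$.

(ii) For $F'\in\cC$, we have $[F,F']\simeq[F,F'(-2,-2)][4]$, naturally in $F$.

(iii) For $T\in\cK$, we have $[T,F]\simeq[F,T]^\vee(-12)[7]$.
\end{lemm}
\begin{proo}
Grothendieck duality for $i$ gives
\begin{equation}\label{groth}
[F,i^*\cE]\simeq p_*R\sHom(i_*F,\cE(-1,-1))[1].
\end{equation}
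We have $\RHom(\cA,\cA(-t))=0$ for $t=1,2$. For $1\le t\le11$, the spaces
$\RHom(\cA,\cB(-t))$ are Serre dual to $\RHom(\cB(12-t),\cA)=0$. This proves (i).

Every $F'\in D(H)$ fits into a triangle $i^*i_*F'\to F'\to F'(-1,-1)[2]$.
Twist it by $\cO(-j,-j)$ and apply $[F,\cdot]$. If $F'\in\cC$, the first term
disappears for $j=0,1$ by (i), and we get (ii). If $F'=T\in\cK$, then
$i_*T\in\cB_\PP$ and the first term disappears for $0\le j\le10$. Thus
$[F,T]\simeq[F,T(-11,-11)][22]$. The relative dualizing complex of $q$ is
$\cO(-11,1)[15]$, so the right hand side is $[T,F]^\vee(-12)[7]$.
Dualizing gives (iii).
\end{proo}

\noindent{\bf Proof of the theorem :}
We show that $Q_0\oplus Q_1$ is a tilting generator of $\cC$ relative to
$\PP$, with endomorphism algebra $\Lambda$. There are four steps. We compute
$[Q_0,Q_0]$ and $[Q_1,Q_0]$ directly, we obtain $[Q_0,Q_1]$ by duality, we
determine $[Q_1,Q_1]$, and we prove generation. The third step uses Lemmas
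\ref{sheaves} and \ref{support}, whose proofs, given in the next section, do
not depend on the theorem.

\medskip\noindent{\em Step 1.}
By construction, $R$ is an iterated extension of $S_2$, $V^*\otimes S[-1]$ and
shifts of $\cO$. By Lemma \ref{selfdual}, $R(-1)$ is an iterated extension of
$S_2(2)[-s]$, $V\otimes S(1)[1-s]$ and shifts of $\cO$. For $E\in\{S_2,S\}$ and
$j=0,1,2$, put $\kappa_{E,j}=c_{E(j)}\circ i_*$. As $i_*i^*R$ is the cone of a map
$R(-1)\boxtimes\cO(-1)\to R\boxtimes\cO$, the values of $\kappa_{E,j}(i^*R)$ are
$$
\begin{array}{c|ccc}
 & j=0 & j=1 & j=2\\ \hline
E=S_2 & \cO & 0 & \cO(-1)[1-s]\\
E=S & V^*\otimes\cO[-1] & V\otimes\cO(-1)[2-s] & 0.
\end{array}
$$
Moreover $i_*i^*R$ lies in the first three blocks, so $i^*R$ is right
orthogonal to $i^*\cB(j)_\PP$ for $3\le j\le11$. Hence (\ref{sod}) gives a triangle
\begin{equation}\label{tri}
U\to i^*R\to Q_0,\qquad U\in\langle i^*\cA(1)_\PP,\,i^*\cA(2)_\PP\rangle .
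\end{equation}
The object $U$ is filtered with factors $i^*(E(j)\boxtimes U_{E,j})$, where
$j=1,2$ and $E\in\{S_2,S,\cO\}$. The direct image of such a factor is the cone
of a map $E(j-1)\boxtimes U_{E,j}(-1)\to E(j)\boxtimes U_{E,j}$. Therefore
$$
\kappa_{E,2}(U)=U_{E,2},\qquad \kappa_{E,0}(U)=U_{E,1}(-1)[1],
$$
and there is a triangle $U_{E,2}(-1)[1]\to\kappa_{E,1}(U)\to U_{E,1}$.
Since $Q_0\in\cC$, we have $\kappa_{E,j}(U)\simeq\kappa_{E,j}(i^*R)$ for $j=1,2$.
The table now gives $U_{S_2,1}=\cO(-2)[3-s]$ and
$U_{S,1}=V\otimes\cO(-1)[2-s]$. Applying $\kappa_{E,0}$ to (\ref{tri}), we obtain
\begin{align*}
a(Q_0)&=\Cone\big(\cO(-3)[4-s]\to\cO\big),\\
b(Q_0)&=\Cone\big(\psi:V\otimes\cO(-2)[4-s]\to V^*\otimes\cO\big).
\end{align*}

For $y\notin Y$, the restriction of an object of $\cC$ to $q^{-1}(y)$ is
orthogonal to the last $24$ bundles of (\ref{coll}), so it is zero by
\cite{BKS}. Thus both cones vanish on $\PP-Y$. This forces $s=4$, and the
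first map is a cubic form with no zero outside $Y$, hence a non-zero multiple
of $f$. By (\ref{corep}),
$$
[Q_0,Q_0]\simeq\cO_Y .
$$
The identity of $Q_0$ is a non-zero global section of this sheaf, so it
generates it.

Likewise $\psi$ is injective, and $[Q_1,Q_0]$ is the sheaf
$N=\mathrm{Coker}\,\psi$. It is a module over $[Q_0,Q_0]$, so it is killed by
$f$. Hence there is a unique $\varphi:V^*\otimes\cO(-3)\to V\otimes\cO(-2)$ with
$\psi\varphi=f$, and then $\varphi\psi=f$. All the triangles used so far come from
evaluation maps or from Lemma \ref{selfdual}, so they exist in the
$G$-equivariant derived categories. Thus $\psi$ and $\varphi$ are equivariant.
As $V$ has multiplicity one in $V^*\otimes V^*$, we may assume after rescaling that
$\varphi=h$. In particular $\psi=fh^{-1}$ is symmetric.

So $(h,\psi)$ is a matrix factorization of $f$. By \cite{Eis}, $M\simeq N(-1)$
is maximal Cohen--Macaulay on $Y$, and there is an exact sequence
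\begin{equation}\label{cores}
0\to M\to L^0|_Y\to L^1|_Y\to L^2|_Y\to\cdots
\end{equation}
with maximal Cohen--Macaulay images. Here $L^0=V\otimes\cO$,
$L^1=V^*\otimes\cO(2)$ and $L^{t+2}=L^t(3)$.

\medskip\noindent{\em Step 2.}
Let $F\in\cC$. By Lemma \ref{period} (ii), $[F,Q_0]\simeq[F,Q_0(-2,-2)][4]$.
By Lemma \ref{period} (i), $[F,U(-2,-2)]=0$. So (\ref{tri}) and Lemma
\ref{selfdual} give
$$
[F,Q_0]\simeq[F,i^*(R(-2))](-2)[4]\simeq[F,i^*(R^*(-1))](-2).
$$
The cone of $S_2(1)\to R^*(-1)$ lies in $\langle\cO(-1),S\rangle$. By Lemma
\ref{period} (i) again, we may replace $R^*(-1)$ with $S_2(1)$. Since
$\RHom(S,S_2)=\RHom(\cO,S_2)=0$, formula (\ref{groth}) yields
\begin{equation}\label{crep}
[F,Q_0]\simeq a(F)^\vee(-3)[1].
\end{equation}
For $F=Q_1$ this gives $[Q_0,Q_1]=a(Q_1)\simeq N^\vee(-3)[1]$. As $\psi$ is
symmetric, the last complex is $N(-1)\simeq M$.

The isomorphism (\ref{crep}) is natural in $F$, also over open subsets of
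$\PP$. So it sends a local morphism $u:F\to Q_0$ to $\eta\circ a(u)$, where
$\eta$ is the image of the identity of $Q_0$. This $\eta$ generates
$\sExt^1_\PP(\cO_Y,\cO(-3))$. For a coherent $\cO_Y$-module $M'$, composition with
$\eta$ identifies $\sHom_Y(M',\cO_Y)$ with $\sExt^1_\PP(M',\cO(-3))$. We
conclude:

\smallskip
$(*)$ {\em if $a(F)$ is a maximal Cohen--Macaulay sheaf on $Y$, then $[F,Q_0]$
is concentrated in degree $0$, and the functor $a$ identifies it with
$\sHom_Y(a(F),\cO_Y)$.}

\medskip\noindent{\em Step 3.}
We show that $b(Q_1)=[Q_1,Q_1]$ is concentrated in degree $0$, and that $a$
identifies it with $\sEnd_Y(M)$. Let $T\in\cK$ be a sheaf. By Lemmas
\ref{sheaves} and \ref{support}, $b(T)=T_1[2]$ for a sheaf $T_1$ supported on $Z$.
As $Z$ has codimension $10$, we have $T_1^\vee\in D^{\ge10}$. Together with Lemma
\ref{period} (iii) and (\ref{crep}), this gives
\begin{equation}\label{three}
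[Q_1,T]=T_1[2],\qquad [T,Q_1]\simeq T_1^\vee(-12)[5]\in D^{\ge5},\qquad [T,Q_0]=0.
\end{equation}

Let $T=\cH^j(Q_1)$ be the highest non-zero cohomology sheaf of $Q_1$, and
suppose that $j\ge3$. Since $a(Q_1)$ sits in degree $0$, Lemma \ref{sheaves} shows
that $T\in\cK$. The truncation map $Q_1\to T[-j]$ is non-zero, whereas
$\Hom(Q_1,T[-j])=H^{2-j}(\PP,T_1)=0$. So $\cH^j(Q_1)=0$ for all $j\ge3$.
By Lemma \ref{sheaves} again, $b(Q_1)\in D^{\le0}$.

For the other bound, put $M_0=M$, and let $M_{t+1}$ be the cokernel of
$M_t\to L^t|_Y$ in (\ref{cores}). Starting from $W_0=Q_1$, we use $(*)$ to lift these
inclusions one after the other. This gives triangles in $\cC$
\begin{equation}\label{W}
W_t\to Q_0\otimes q^*L^t\to W_{t+1},\qquad a(W_t)=M_t .
\end{equation}
Put $W=W_4[-4]$. Then $a(W)$ sits in degree $4$, so $\cH^j(W)\in\cK$ for $j\le3$
by Lemma \ref{sheaves}. For any sheaf $T\in\cK$, (\ref{three}) and (\ref{W}) give
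$[T,W]\simeq[T,Q_1]\in D^{\ge5}$, hence $\Hom(T[-j],W)=0$ for $j\le3$. Applied
to the lowest non-zero cohomology sheaf of $W$, this shows that
$\cH^j(W)=0$ for $j\le3$. By Lemma \ref{sheaves}, $b(W)\in D^{\ge2}$, that is,
$b(W_4)\in D^{\ge-2}$.

Now apply $b$ to (\ref{W}). The middle term becomes the sheaf
$\sHom_Y(M,L^t|_Y)$, by $(*)$. We find in turn that $b(W_3)\in D^{\ge-1}$, and
that $b(W_t)\in D^{\ge0}$ for $t=2,1,0$. Thus $b(Q_1)$ is a sheaf, and for $t=0,1$
we have exact sequences
$$
0\to\cH^0(b(W_t))\to\sHom_Y(M,L^t|_Y)\to\cH^0(b(W_{t+1})).
$$
So $a$ identifies $b(Q_1)$ with the kernel of
$\sHom_Y(M,L^0|_Y)\to\sHom_Y(M,L^1|_Y)$, which is $\sEnd_Y(M)$.

\medskip\noindent{\em Step 4.}
Put $Q=Q_0\oplus Q_1$. We have proved that $[Q,Q]$ is concentrated in degree $0$,
and that $a$ induces an isomorphism of algebras from it onto $\Lambda$.
Let $\cC_{qc}$ be the category of unbounded quasi-coherent complexes on $H$
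defined by the same condition as $\cC$. A sheaf of dg algebras representing
$[Q,Q]$ is quasi-isomorphic to $\Lambda$, so $\Phi=[Q,\cdot]$ is a
$\PP$-linear functor $\cC_{qc}\to D_{qc}(Y,\Lambda)$.

Let $F\in\cC_{qc}$. For $x\in X$, let $\Omega_x\subset\PP$ be the set of
hyperplanes not passing through $x$. These open sets cover $\PP$, and $i_*F$
restricts to zero on $\{x\}\times\Omega_x$. So over $\Omega_x$ the complex
$c_\cO(i_*F)$ is a finite extension of shifts of $a(F)$ and $b(F)$. Two
consequences follow, over any open subset of $\PP$. If $\Phi(F)=0$, then $F=0$.
If $\Phi(F)$ is bounded and coherent, then so is $F$.

Since $H$ is smooth, $Q$ is perfect. By the first consequence it is a
compact generator of $\cC_{qc}$ over every affine open subset of $\PP$. By
derived Morita theory (\cite{Kel}), $\Phi$ is an equivalence over each such
subset, hence globally. By the second consequence it restricts to an
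equivalence $\cC\simeq D(Y,\Lambda)$. This is (ii). Objects of $\cC$ are
compact, so every coherent $\Lambda$-module is perfect, which completes (i).
Finally, the cone of $S_2(3)\to R^*(1)\simeq R[4]$ lies in
$\langle\cO(1),S(2)\rangle$, so it is killed by $\gamma i^*$. Hence
$\gamma i^*(S_2(3))[-4]\simeq Q_0$, and $\Phi(Q_0)=\Lambda_0$. This is (iii).
\hfill$\square$

\section{Sheaves on singular hyperplane sections}

It remains to study the category $\cK$. We repeatedly use the following
observation. If $E$ is a vector bundle on $X$ and $\mathcal G$ is a coherent sheaf
on $\PP$, then $E\boxtimes\mathcal G$ has no non-zero subsheaf supported on $H$.
Indeed, its associated subvarieties are unions of fibres of $p$, and $H$
contains no such fibre.

\begin{lemm}\label{sheaves}
Let $F\in\cC$, and let $j$ be an integer such that $\cH^t(a(F))=0$ for
$j-2\le t\le j$. Put $T=\cH^j(F)$, $T_1=\cH^{j-2}(b(F))$ and
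$T_0=\cH^j(c_\cO(i_*F))$. Then there is an exact sequence
$$
0\to S\boxtimes T_1\to\cO\boxtimes T_0\to i_*T\to0 .
$$
In particular $T\in\cK$ and $b(T)=T_1[2]$. Moreover $T=0$ if and only if $T_1=0$.
\end{lemm}
\begin{proo}
The filtration of $i_*F$ consists of two triangles
$$
\cE\to i_*F\to S_2\boxtimes a(F),\qquad
S\boxtimes b(F)[-2]\to\cO\boxtimes c_\cO(i_*F)\to\cE .
$$
By the first one and the hypothesis, $\cH^j(\cE)\simeq i_*T$ and
$\cH^{j-1}(\cE)\subset i_*\cH^{j-1}(F)$. So both sheaves are supported on $H$.
The second triangle gives an exact sequence
$$
\cH^{j-1}(\cE)\to S\boxtimes T_1\to\cO\boxtimes T_0\to\cH^j(\cE)\to
S\boxtimes\cH^{j-1}(b(F)),
$$
whose two outer maps vanish by the observation. This is the required
sequence. It shows that $i_*T\in\cB_\PP$ and $b(T)=T_1[2]$, so $T=0$ implies $T_1=0$.
If $T_1=0$, then $\cO\boxtimes T_0\simeq i_*T$ is supported on $H$, hence zero.
\end{proo}

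\begin{lemm}\label{support}
If $T\in\cK$ is a sheaf, then $b(T)$ is supported on $Z$.
\end{lemm}
\begin{proo}
Let $[y]$ be a point of the support of $b(T)$. We apply Lemma \ref{sheaves},
with $j=0$, to $T\otimes q^*\cO_{[y]}\in\cK$. This gives an exact sequence on $X$
$$
0\to S\otimes\C^m\xrightarrow{\ \alpha\ }\cO\otimes\C^{m'}\to T'\to0,
$$
where $m>0$ and $T'$ is killed by the section $y$ of $\cO(1)$. Comparing
ranks, we get $m'=10m$. Multiplication by $y$ factors through $\alpha$, so there is
a map $\beta:\cO\otimes\C^{10m}\to S(1)\otimes\C^m$ with $\alpha\beta=y$. As
$\alpha$ is injective, we also have $\beta\alpha=y$.

We have $\Hom(S,\cO)=\Hom(\cO,S(1))=V$. By (\ref{mult}), composition
identifies $V\otimes V$ with $\Hom(S,S(1))$. The map
$y\mapsto y\cdot\mathrm{id}_S$ is then a non-zero equivariant map
$V^*\to V\otimes V$, so it is a non-zero multiple of $y\mapsto h(y)$. Regard $\alpha$ and
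$\beta$ as linear maps
$$
V^*\otimes\C^m\longrightarrow\C^{10m}\longrightarrow V\otimes\C^m .
$$
The equality $\beta\alpha=y$ says that their composite is a non-zero multiple
of $h(y)\otimes\mathrm{id}$. Hence $h(y)$ has rank at most $10$, and $[y]\in Z$.
\end{proo}

\section{Linear sections}

Let $L\subset V^*$ be a subspace of dimension $r$. Put
$X_L=X\cap\p(L^\perp)$ and $Y_L=Y\cap\p L$. Write $\cA_j=\cA$ for $j\le2$ and
$\cA_j=\cB$ for $3\le j\le11$.

The main theorem of homological projective duality (\cite[Theorem 6.3]{Ku1},
and \cite[Theorem 8.7]{Per} for linear categories) reads as follows for the
collection (\ref{coll}). There is a Lefschetz decomposition
$\cC=\langle\cC_{23}(-23),\dots,\cC_1(-1),\cC_0\rangle$. Here
$\cC_j=\gamma i^*\cA\simeq\cA$ for $0\le j\le14$, and $\cC_j$ is generated by
$\gamma i^*(S_2(3))$ for $15\le j\le23$. If $X_L$ has the expected dimension
and $\cC_{\p L}$ is the base change of $\cC$ to $\p L$, there is a category
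$\mathcal R_L$ such that
\begin{align*}
D(X_L)&=\langle\mathcal R_L,\ \cA_r(1),\dots,\cA_{11}(12-r)\rangle,\\
\cC_{\p L}&=\langle\cC_{23}(3-r),\dots,\cC_{27-r}(-1),\ \mathcal R_L\rangle .
\end{align*}
By Theorem \ref{dual}, these are statements about $(Y,\Lambda)$. For instance,
$D(Y,\Lambda)$ has a full exceptional collection of $54$ objects.

When $Y_L$ is a smooth cubic hypersurface and $r\ge3$, its Kuznetsov
component is defined by
$D(Y_L)=\langle\cO(3-r),\dots,\cO(-1),\Ku(Y_L)\rangle$.

\begin{theo}\label{sections}
Let $r\ge3$, and assume that $Y_L$ is smooth of dimension $r-2$. Then
$r\le10$, the variety $X_L$ is a smooth Fano variety of dimension $16-r$, and
$$
D(X_L)=\langle\Ku(Y_L),\ S(1),\ \cO(1),\ \dots,\ S(12-r),\ \cO(12-r)\rangle .
$$
\end{theo}
\begin{proo}
A point of $\p L\cap Z$ would be singular on $Y_L$. So $\p L$ does not meet
$Z$, and $r\le10$. Suppose that $\p(L^\perp)$ is not transverse to $X$ at a
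point $x$. Then some $[y]\in\p L$ is tangent to $X$ at $x$. This is a smooth
point of $Y$, and by biduality the tangent hyperplane to $Y$ at $[y]$ is
$x^\perp$. It contains $\p L$, so $Y_L$ is singular at $[y]$, a contradiction.
Thus $X_L$ is smooth of dimension $16-r$, with canonical bundle $\cO(r-12)$.

Over $\PP-Z$, Theorem \ref{dual} identifies $\cC$ with $D(Y-Z)$, and
$\gamma i^*(S_2(3))$ with a shift of the structure sheaf. As $\p L$ is not
contained in $Y$, base change gives $\cC_{\p L}\simeq D(Y_L)$. The categories
$\cC_j$ which occur in its decomposition have $j\ge27-r\ge17$, so each of
them is generated by $\cO_{Y_L}$. Hence $\mathcal R_L\simeq\Ku(Y_L)$. Finally,
$\cA_j=\cB$ for $j\ge r$.
\end{proo}

\begin{exam}\label{ex1}
Take $r=9$. By \cite{IM}, a general cubic sevenfold is of the form $Y_L$. Its
Kuznetsov component is a Calabi--Yau category of dimension three
(\cite{Ku4}). The orthogonal section $X_L$ is a Fano sevenfold of index three,
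and Theorem \ref{sections} gives
$$
D(X_L)=\langle\Ku(Y_L),\ S(1),\ \cO(1),\ S(2),\ \cO(2),\ S(3),\ \cO(3)\rangle .
$$
So the two sevenfolds contain the same Calabi--Yau category, as predicted by
the duality.
\end{exam}

\begin{exam}\label{ex2}
Cutting further, we see that a general cubic of smaller dimension is also of
the form $Y_L$. For $r=6$, the K3 category of a general cubic fourfold is the
orthogonal of twelve exceptional bundles on a Fano tenfold of index six. For
$r=3$, the category $D(X_L)$ consists of the derived category of the plane
cubic $Y_L$ and of eighteen exceptional bundles.
\end{exam}

\begin{exam}\label{ex3}
Take $r=12$ and $L$ general. Then $X_L$ is a Calabi--Yau fourfold, and $Y_L$ is
a cubic tenfold, singular along the curve $Z\cap\p L$. Since $\p L$ is transverse
to the three orbits, the action map $G\times\p L\to\PP$ is smooth. So the
derived restriction of the equivariant sheaf $\Lambda$ to $\p L$ is the
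ordinary restriction $\Lambda_L$. Writing again $\Lambda_0$ for its restriction, we
obtain
$$
D(Y_L,\Lambda_L)=\langle\Lambda_0(-9),\dots,\Lambda_0(-1),\ D(X_L)\rangle .
$$
This example uses the description of the dual category along $Z$.
\end{exam}

\end{document}
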